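\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sset}{\mathit{s}\mathcal{S}\!\mathit{et}}
\newcommand{\msset}{\mathit{m}\sset}
\newcommand{\NRS}{N^{\mathrm{RS}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title[Fundamental pushouts via slices]{Fundamental pushouts of $n$-complicial sets via deformations of slices}
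\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ozornova and Rovelli proved that the Roberts--Street nerve commutes with the suspension of $1$-categories and with the wedge of $n$-categories, up to complicial inner anodyne extensions. We obtain both theorems from a single retract argument. In each case the nerve lies over the $1$-simplex, and it suffices to write down one explicit homotopy on its slices.
\end{abstract}

\maketitle

\section*{Introduction}

Strict $n$-categories are the most accessible examples of $(\infty,n)$-categories, and one passes from the former to the latter by means of a nerve. Since nerves are usually right adjoints, there is no formal reason for them to respect gluing. Some gluings nevertheless have to survive: the pushouts of cells that express composition are part of the axioms for $(\infty,n)$-categories given by Barwick and Schommer-Pries \cite{BSP}.

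For Verity's model of saturated $n$-complicial sets and the Roberts--Street nerve $\NRS$, Ozornova and Rovelli \cite{OR22} derived the preservation of several such pushouts from two theorems. The goal of this note is to prove both theorems by one short argument. The first concerns the \emph{suspension}, and appears below as Theorem~\ref{SuspThm}.

\begin{thmalph}\label{IntroSusp}
For every $1$-category $\cP$, the comparison map
\[\Sigma(\NRS\cP)\to\NRS(\Sigma\cP)\]
is a complicial inner anodyne extension, and hence an $(\infty,2)$-weak equivalence.
\end{thmalph}

The second concerns the \emph{wedge}, and appears below as Theorem~\ref{WedgeThm}.

\begin{thmalph}\label{IntroWedge}
Let $n\in\mathbb N\cup\{\infty\}$. For every $n$-category $\cA$ with a cosieve object and every $n$-category $\cA'$ with a sieve object, the comparison map
\[\NRS\cA\vee\NRS\cA'\to\NRS(\cA\vee\cA')\]
is a complicial inner anodyne extension, and hence an $(\infty,n)$-weak equivalence.
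\end{thmalph}

In \cite{OR22} the two theorems are proved separately. Each proof assigns a ``suspect index'' to the missing non-degenerate simplices, pairs them off, classifies the faces of the ``suspect'' ones, and attaches the pairs along nested filtrations, three for the suspension and four for the wedge. A pairing is also the basis of the work on cones in \cite{GOR}, and general accounts of that technique can be found in \cite{Moss,Henry}. Theorem~\ref{IntroSusp} was extended to $\omega$-categories coming from augmented directed complexes in \cite{OR23}; we do not treat that extension here.

Our argument needs no index and no pairing. In both theorems the target maps to $\Delta[1]$, and the source contains the two fibres. Fixing the part of a simplex that lies over $1$, and letting the part over $0$ vary, gives a simplicial set, called a \emph{slice}. In Section~\ref{sec:Criterion} we show that an inclusion of this kind is anodyne as soon as every slice deforms into the source in a suitable way. The deformation is only used to exhibit a retract, so we never have to determine which of its simplices are new, distinct or non-degenerate. Each theorem then comes down to a one-line formula for a homotopy, given in Sections~\ref{sec:SuspProof} and~\ref{sec:WedgeProof}.

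The tools are classical. The retract argument and the decomposition of a prism go back to Gabriel and Zisman \cite[Ch.~IV]{GZ}, and the passage from right horns to inner horns by a join is due to Joyal \cite{Joyal02} (see also \cite[Lemma~2.1.2.3]{HTT}). The study of a simplicial set over $\Delta[1]$ through its slices belongs to Joyal's theory of cylinders \cite[Ch.~7]{Joyal08}, and our filtration is of the Reedy type considered by Campbell \cite[\S3]{Campbell}. The simplices swept out by our homotopies have the same form as the suspect simplices of \cite{OR22}, and we check their markings in essentially the same way. The contribution of this note is the common criterion, and the observation that it replaces the remaining combinatorics in both proofs. No result of \cite{OR22} is used.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Background on complicial sets}

We fix terminology, following \cite{VerityI,OR22}. A simplicial operator $\theta$ acts on a simplex $w$ by $w\mapsto w\circ\theta$. Recall the Eilenberg--Zilber lemma \cite[\S II.3]{GZ}: every simplex of a simplicial set is uniquely of the form $y\circ\beta$ with $y$ non-degenerate and $\beta$ surjective.

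\begin{defn}
A \emph{marked simplicial set} is a simplicial set with a collection of \emph{marked} simplices of positive dimension that includes the degenerate ones. These objects and the maps preserving marked simplices form a category $\msset$. A subobject is \emph{regular} if its marking is the restriction of the ambient one.
\end{defn}

Limits and colimits in $\msset$ are computed on underlying simplicial sets. A simplex of a product is marked when both of its components are, and a simplex of a colimit is marked when one of its representatives is. An $m$-simplex of a \emph{join} $K\star K'$ is a pair of simplices of dimensions $k,l\geq-1$ with $k+1+l=m$, where each factor has a single empty simplex of dimension $-1$. Such a pair is marked when at least one of its entries is.

\begin{notn}
Let $m\geq2$ and $0\leq r\leq m$. We write
\begin{itemize}[leftmargin=*]
\item $\Delta^r[m]$ for the standard $m$-simplex whose marked non-degenerate simplices are those containing $\{r-1,r,r+1\}\cap[m]$;
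\item $\Delta^r[m]'$ for the result of also marking the faces $d_{r-1}$ and $d_{r+1}$, where they exist;
\item $\Delta^r[m]''$ for the result of marking $d_r$ as well.
\end{itemize}
\end{notn}

\begin{defn}
A \emph{complicial inner anodyne extension} is a retract of a transfinite composite of pushouts of
\begin{enumerate}[leftmargin=*]
\item the regular inclusions $\Lambda^r[m]\to\Delta^r[m]$ of horns with $0<r<m$, and
\item the \emph{thinness extensions} $\Delta^r[m]'\to\Delta^r[m]''$.
\end{enumerate}
\end{defn}

\begin{rmk}\label{Formal}
By the small object argument, this class is closed under coproducts, pushouts, transfinite composites and retracts. Forgetting the marking preserves colimits and turns the maps (1) and (2) into inner horn inclusions and identities. So the simplicial map underlying a complicial inner anodyne extension is inner anodyne, and hence a categorical equivalence and a weak homotopy equivalence.

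For every $n\in\mathbb N\cup\{\infty\}$, there is a model structure on $\msset$ whose cofibrations are the monomorphisms and whose fibrant objects are the saturated $n$-complicial sets, and in which the maps (1) and (2) are acyclic cofibrations \cite{VerityI,OR20}. Its weak equivalences are the \emph{$(\infty,n)$-weak equivalences}, and they therefore include all complicial inner anodyne extensions.
\end{rmk}

All higher categories below are strict, and we regard $n$-categories as $\omega$-categories. Let $\cO[m]$ be Street's $m$-th oriental \cite{Street}, whose objects are $0,\dots,m$.

\begin{defn}[\cite{Street,VerityAMS}]
The \emph{nerve} $N\cD$ of an $n$-category $\cD$ has as $m$-simplices the $\omega$-functors $\cO[m]\to\cD$. The \emph{Roberts--Street nerve} $\NRS\cD$ is obtained by marking the simplices of dimension $m>0$ that send the top cell of $\cO[m]$ to an identity.
\end{defn}

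\begin{rmk}\label{NerveFacts}
The following can be read off from the definition.
\begin{enumerate}[leftmargin=*]
\item The functor $\NRS$ preserves finite products.
\item The nerve of a full subcategory of $\cD$ is the regular subobject of $\NRS\cD$ formed by the simplices whose vertices lie in that subcategory.
\item The nerve of an $n$-category has all simplices of dimension greater than $n$ marked.
\end{enumerate}
\end{rmk}

\begin{rmk}\label{Duskin}
For a $1$-category, $N$ is the usual nerve. For a $2$-category, it is the nerve studied by Duskin \cite{Duskin}. An $m$-simplex then consists of objects $x_a$, $1$-cells $f_{ab}\colon x_a\to x_b$ and $2$-cells $\alpha_{abc}\colon f_{ac}\Rightarrow f_{bc}\circ f_{ab}$ for $0\leq a<b<c\leq m$, subject to
\[(f_{cd}\,\alpha_{abc})\cdot\alpha_{acd}=(\alpha_{bcd}\,f_{ab})\cdot\alpha_{abd}\qquad\text{for }a<b<c<d.\]
Simplicial operators act by reindexing, and a repeated index stands for an identity. A $2$-simplex is marked when $\alpha_{012}$ is an identity.
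\end{rmk}

\section{Slices vs horns - The criterion}\label{sec:Criterion}

In this section we prove the criterion from which both theorems follow. We first deal with the markings, so that the main argument can take place in simplicial sets.

Let $Y$ be a marked simplicial set. Any simplicial set over $Y$ has an \emph{induced marking}, in which a simplex is marked exactly when its image in $Y$ is. This defines a colimit-preserving functor $\sset_{/Y}\to\msset$. We call a map over $Y$ \emph{$Y$-anodyne} if this functor sends it to a complicial inner anodyne extension. The $Y$-anodyne maps are closed under coproducts, pushouts, transfinite composites and retracts in $\sset_{/Y}$.

\begin{defn}
Let $0<r<m$. An $m$-simplex $w$ of $Y$ is an \emph{$r$-filler} if
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item every face of $w$ that contains the vertices $r-1,r,r+1$ is marked, including $w$ itself, and
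\item if $d_rw$ is marked, then so are $d_{r-1}w$ and $d_{r+1}w$.
\end{enumerate}
\end{defn}

\begin{lem}\label{Horn}
If $w\colon\Delta[m]\to Y$ is an $r$-filler, then $\Lambda^r[m]\subseteq\Delta[m]$ is $Y$-anodyne.
\end{lem}

\begin{proof}
By (F1), we can attach $\Delta^r[m]$ to the horn with its induced marking. The result is $\Delta[m]$ with the induced marking, except that the face $d_r$ is left unmarked. If $d_rw$ is marked, then (F2) allows us to mark this face by a pushout of $\Delta^r[m]'\to\Delta^r[m]''$.
\end{proof}

\begin{notn}\label{Slices}
Let $\pi\colon Y\to\Delta[1]$ be a simplicial map, and let $X\subseteq Y$ be a regular subobject that contains both fibres of $\pi$.
\begin{itemize}[leftmargin=*]
\item For $k,l\geq0$, let $Y_{k,l}$ be the set of $(k+1+l)$-simplices of $Y$ with $k+1$ vertices over $0$ and $l+1$ vertices over $1$. The operators $\alpha\star\beta$ make $Y_{\bullet,\bullet}$ a bisimplicial set.
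\item For an $l$-simplex $z$ of $\pi^{-1}(1)$, the \emph{slice} $S_z\subseteq Y_{\bullet,l}$ is the simplicial set of those $y$ whose last $l+1$ vertices span $z$.
\item Let $L_z\subseteq S_z$ be the simplicial subset of those $y\in Y_{k,l}$ that lie in $X$ or are degenerate in the simplicial set $Y_{k,\bullet}$.
\item For $1\leq r\leq k+1$, let $t_r\colon[k+1]\to[1]$ be the map with $t_r(i)=0$ exactly for $i<r$.
\end{itemize}
\end{notn}

\begin{thm}\label{Criterion}
In the situation of Notation~\ref{Slices}, suppose that every slice $S_z$ admits a simplicial map $H\colon S_z\times\Delta[1]\to S_z$ with the following properties.
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=*]
\item For every $y$ we have $H(y,0)=y$ and $H(y,1)\in X$.
\item The map $H$ sends $L_z\times\Delta[1]$ into $L_z$.
\item For every $k$-simplex $y$ of $S_z$ outside $L_z$ and every $1\leq r\leq k+1$, the simplex
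\[h_ry:=H(s_{r-1}y,t_r)\in Y_{k+1,l}\]
is an $r$-filler of $Y$.
\end{enumerate}
Then $X\to Y$ is a complicial inner anodyne extension.
\end{thm}

We will reduce to a single slice, replace that slice by a cylinder on it, and fill the cylinder prism by prism. No compatibility between the homotopies for different $z$ is required.

\begin{proof}
Since $X$ is regular, it suffices to show that $X\subseteq Y$ is $Y$-anodyne.

\smallskip\noindent\emph{Step 1: reduction to a slice.}
Each $l$-simplex $z$ of $\pi^{-1}(1)$ gives a map
\[e_z\colon S_z\star\Delta[l]\to Y,\qquad(y,\beta)\mapsto y\circ(\id\star\beta),\qquad(\varnothing,\beta)\mapsto z\circ\beta.\]
Let $F_l$ be the union of $X$ and the images of the $e_z$ with $\dim z\leq l$. Then $F_{-1}=X$ and $\bigcup_lF_l=Y$, and $F_l$ meets $Y_{k,\bullet}$ in the union of $X\cap Y_{k,\bullet}$ and the $l$-skeleton. As $X$ contains the fibres, the maps $e_z$ with $\dim z=l$ give a square
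\[
\begin{tikzcd}
\coprod_z\big(L_z\star\Delta[l]\,\cup\,S_z\star\partial\Delta[l]\big)\arrow[r]\arrow[d,hook]&F_{l-1}\arrow[d,hook]\\
\coprod_zS_z\star\Delta[l]\arrow[r]&F_l.
\end{tikzcd}
\]
The simplices added on the left are the pairs $(y,\beta)$ in which $\beta$ is surjective and $y\in Y_{k,l}$ is neither in $X$ nor degenerate in $Y_{k,\bullet}$. By the Eilenberg--Zilber lemma for $Y_{k,\bullet}$, they correspond bijectively to the simplices added on the right. So the square is a pushout, and it remains to show for each $z$ that
\begin{equation}\label{Corner}\tag{$*$}
L_z\star\Delta[l]\,\cup\,S_z\star\partial\Delta[l]\ \subseteq\ S_z\star\Delta[l]
\end{equation}
is $Y$-anodyne.

\smallskip\noindent\emph{Step 2: the retract.}
Put $M=S_z\times\Delta[1]$ and $K_0=L_z\times\Delta[1]\,\cup\,S_z\times\{1\}$. By (H1) and (H2), there is a retract diagram
\[
\begin{tikzcd}
L_z\arrow[r]\arrow[d,hook]&K_0\arrow[r]\arrow[d,hook]&L_z\arrow[d,hook]\\
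S_z\arrow[r,"{(\id,0)}"]&M\arrow[r,"H"]&S_z.
\end{tikzcd}
\]
For $K\subseteq M$, write $K^+=K\star\Delta[l]\,\cup\,M\star\partial\Delta[l]$, and regard it as lying over $Y$ by means of $e_z\circ(H\star\id)$. Joining the diagram with $\Delta[l]$ exhibits \eqref{Corner} as a retract of $K_0^+\subseteq M^+$ over $Y$. It remains to show that the latter inclusion is $Y$-anodyne.

\smallskip\noindent\emph{Step 3: the prisms.}
We obtain $M$ from $K_0$ by attaching, in order of increasing $k$, one prism $\Delta[k]\times\Delta[1]$ along $\partial\Delta[k]\times\Delta[1]\,\cup\,\Delta[k]\times\{1\}$ for each non-degenerate $k$-simplex $y$ of $S_z$ outside $L_z$. Such a prism is filled by attaching its top simplices
\[\big((0,0),\dots,(r-1,0),(r-1,1),\dots,(k,1)\big),\qquad r=1,\dots,k+1,\]
in this order, the $r$-th one along $\Lambda^r[k+1]$. Indeed, its face $d_{r-1}$ lies in the preceding simplex, or in $\Delta[k]\times\{1\}$ if $r=1$. Its face $d_r$ is new, and its other faces lie in $\partial\Delta[k]\times\Delta[1]$. The image of the $r$-th simplex in $M$ is $(s_{r-1}y,t_r)$.

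Let $K\subseteq K'$ be one of these horn attachments. The simplices of $(K')^+$ outside $K^+$ are the pairs $(w,\beta)$ with $w\in K'\setminus K$ and $\beta$ surjective. Hence $K^+\subseteq(K')^+$ is a pushout of
\[\Lambda^r[k+1]\star\Delta[l]\,\cup\,\Delta[k+1]\star\partial\Delta[l]\ \subseteq\ \Delta[k+1]\star\Delta[l].\]
The left-hand side is the union of the faces omitting a vertex other than $r$, so this is the inner horn inclusion $\Lambda^r[k+l+2]\subseteq\Delta[k+l+2]$. It lies over $Y$ by means of the simplex $h_ry$, and is $Y$-anodyne by (H3) and Lemma~\ref{Horn}. Thus $K_0^+\subseteq M^+$ is a transfinite composite of $Y$-anodyne maps.
\end{proof}

\section{Nerve vs suspension - The result}

In this section we describe the comparison map for suspensions and state the first theorem.

\begin{defn}
The \emph{suspension} $\Sigma\cP$ of a $1$-category $\cP$ is the $2$-category with two objects $\bot$ and $\top$, with $\Map(\bot,\top)=\cP$ and $\Map(\top,\bot)=\varnothing$, and with terminal endomorphism categories. The \emph{suspension} $\Sigma K$ of a marked simplicial set $K$ is the pushout $(K\star\Delta[0])\amalg_K\Delta[0]$.
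\end{defn}

Sending $\bot$ to $0$ and $\top$ to $1$ defines a map $\pi\colon N(\Sigma\cP)\to\Delta[1]$, whose fibres are both $\Delta[0]$. The remaining simplices were described in \cite{OR21}, and we include the short verification.

\begin{lem}\label{Matrices}
For $k,l\geq0$, the elements of $N(\Sigma\cP)_{k,l}$ correspond to functors
\[p\colon[k]\times[l]^{\op}\to\cP,\]
and $\alpha\star\beta$ acts by precomposition with $\alpha\times\beta^{\op}$.
\end{lem}

\begin{proof}
We use Remark~\ref{Duskin}, and write $\bar\jmath=k+1+j$ for $j\in[l]$. Cells involving only vertices in one fibre are identities. The other data are the objects $p(i,j)=f_{i\bar\jmath}$ of $\cP$ and the morphisms
\[\alpha_{ii'\bar\jmath}\colon p(i,j)\to p(i',j)\quad(i<i'),\qquad\alpha_{i\bar\jmath\bar\jmath'}\colon p(i,j')\to p(i,j)\quad(j<j').\]
The relations with three, one and two indices over $\bot$ say, respectively, that $p$ is functorial in $i$, that it is functorial in $j$, and that the two kinds of morphisms commute. The remaining relations are trivial. Reindexing these data is precomposition.
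\end{proof}

\begin{rmk}\label{SuspMap}
Apart from the degeneracies of its two vertices, a simplex of $\Sigma(N\cP)$ is a pair consisting of a functor $\sigma\colon[k]\to\cP$ and the unique $l$-simplex of $\Delta[0]$, for some $k,l\geq0$. The \emph{comparison map} $\Sigma(N\cP)\to N(\Sigma\cP)$ sends this pair to $\sigma\circ\pr$, where $\pr\colon[k]\times[l]^{\op}\to[k]$ is the projection. It is injective, and its image consists of the two fibres and the functors that factor through $\pr$.

It is a regular inclusion $\Sigma(\NRS\cP)\to\NRS(\Sigma\cP)$. Indeed, if $l\geq1$ the pair is degenerate. If $l=0$, then on either side it is marked exactly when $k\geq2$, or $k=1$ and $\sigma$ is an identity.
\end{rmk}

\begin{thm}\label{SuspThm}
Let $\cP$ be a $1$-category.
\begin{enumerate}[leftmargin=*]
\item The map $\Sigma(N\cP)\to N(\Sigma\cP)$ is inner anodyne, and hence a categorical equivalence.
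\item The map $\Sigma(\NRS\cP)\to\NRS(\Sigma\cP)$ is a complicial inner anodyne extension, and hence an $(\infty,2)$-weak equivalence.
\end{enumerate}
\end{thm}

\section{Nerve vs suspension - The proof}\label{sec:SuspProof}

The homotopy pushes $[l]^{\op}$ to its terminal object $0$.

\begin{proof}[Proof of Theorem~\ref{SuspThm}]
By Remark~\ref{Formal}, it is enough to apply Theorem~\ref{Criterion} to $X=\Sigma(\NRS\cP)$ and $Y=\NRS(\Sigma\cP)$. For each $l$ there is a single slice, whose $k$-simplices are the functors $p\colon[k]\times[l]^{\op}\to\cP$. For $t\colon[k]\to[1]$, set
\[H(p,t)=p\circ\theta_t,\qquad\theta_t(i,j)=\begin{cases}(i,j)&\text{if }t(i)=0,\\(i,0)&\text{if }t(i)=1.\end{cases}\]
The map $\theta_t$ is monotone because $0$ is terminal in $[l]^{\op}$. For any $\alpha\colon[k']\to[k]$ and any surjection $\beta\colon[l]\to[l']$ we have $\beta(0)=0$, and so
\[\theta_t\circ(\alpha\times\beta^{\op})=(\alpha\times\beta^{\op})\circ\theta_{t\alpha}.\]
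Therefore $H$ is simplicial, and it preserves the property of being degenerate in $Y_{k,\bullet}$. It fixes the functors that factor through $\pr$, so (H2) holds. For $t=0$ the map $\theta_t$ is the identity, and for $t=1$ it factors through $\pr$, so (H1) holds.

For (H3), let $p\notin L_z$, which forces $l\geq1$. We have
\[(h_rp)(i,j)=\begin{cases}p(i,j)&\text{if }i<r,\\p(i-1,0)&\text{if }i\geq r.\end{cases}\]
Recall that all simplices of $Y$ of dimension at least $3$ are marked.
\begin{itemize}[leftmargin=*]
\item For (F1), only the triangle $\{r-1,r,r+1\}$ has to be checked. If $r\leq k$, it lies in the fibre over $0$ and is degenerate. If $r=k+1$, its $2$-cell is $(h_rp)(k,0)\to(h_rp)(k+1,0)$, which is the identity of $p(k,0)$.
\item For (F2), the faces in question have dimension $k+l+1$, so only the case $k=0$, $l=r=1$ has to be checked. Here $d_1h_1p=p$. Since $p\notin X$, it is a non-identity morphism of $\cP$, and so it is not marked.\qedhere
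\end{itemize}
\end{proof}

\section{Nerve vs wedge - The result}

In this section we describe the comparison map for wedges and state the second theorem. Throughout, $n\in\mathbb N\cup\{\infty\}$.

\begin{defn}
An object $\top$ of an $n$-category $\cA$ is a \emph{cosieve object} if $\Map_{\cA}(\top,\top)$ is terminal and $\Map_{\cA}(\top,a)$ is empty for $a\neq\top$. Dually, an object $\bot$ of $\cA'$ is a \emph{sieve object} if $\Map_{\cA'}(\bot,\bot)$ is terminal and $\Map_{\cA'}(a',\bot)$ is empty for $a'\neq\bot$. The \emph{wedge} $\cA\vee\cA'$ is the pushout of $n$-categories that identifies $\top$ with $\bot$. The wedges $N\cA\vee N\cA'$ and $\NRS\cA\vee\NRS\cA'$ are the corresponding pushouts over $\Delta[0]$.
\end{defn}

As in \cite{OR22}, we realize the wedge inside the product.

\begin{lem}\label{WedgeProduct}
The wedge $\cA\vee\cA'$ is the full subcategory $\cQ$ of $\cA\times\cA'$ on the objects of the form $(a,\bot)$ or $(\top,a')$.
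\end{lem}

\begin{proof}
Identify $\cA$ with $\cA\times\{\bot\}$ and $\cA'$ with $\{\top\}\times\cA'$. These are full subcategories of $\cQ$ which meet in $(\top,\bot)$. No morphism enters $\cA$ from outside, and no morphism leaves $\cA'$. Moreover,
\[\Map_{\cQ}\big((a,\bot),(\top,a')\big)=\Map_{\cA}(a,\top)\times\Map_{\cA'}(\bot,a'),\]
and a cell $(f,f')$ of this hom is the composite $f'\circ f$ in $\cQ$.

Let $F\colon\cA\to\cD$ and $F'\colon\cA'\to\cD$ satisfy $F\top=F'\bot$. Any common extension $G$ to $\cQ$ must satisfy $G(f,f')=F'f'\circ Ff$. Conversely, this formula defines a functor on each of the displayed homs, which agrees with $F$ when $a'=\bot$ and with $F'$ when $a=\top$. A composite along an object that takes place neither in $\cA$ nor in $\cA'$ has the form
\[(f,f')\circ g=(f\circ g,f')\qquad\text{or}\qquad g'\circ(f,f')=(f,g'\circ f'),\]
with $g$ in $\cA$ or $g'$ in $\cA'$. The map $G$ preserves these composites by associativity in $\cD$.
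\end{proof}

\begin{rmk}\label{WedgeMap}
By Lemma~\ref{WedgeProduct} and Remark~\ref{NerveFacts}, the simplices of $\NRS(\cA\vee\cA')$ are the pairs $(\rho,\rho')\in N\cA\times N\cA'$ such that, for each vertex $i$,
\[\rho(i)=\top\quad\text{or}\quad\rho'(i)=\bot.\]
Such a pair is marked when both $\rho$ and $\rho'$ are. The \emph{comparison map}, induced by the inclusions of $\cA$ and $\cA'$, identifies $\NRS\cA\vee\NRS\cA'$ with the regular subobject of those pairs for which all vertices of $\rho$ are $\top$ or all vertices of $\rho'$ are $\bot$.
\end{rmk}

\begin{thm}\label{WedgeThm}
Let $\cA$ and $\cA'$ be $n$-categories with a cosieve object and a sieve object, respectively.
\begin{enumerate}[leftmargin=*]
\item The map $N\cA\vee N\cA'\to N(\cA\vee\cA')$ is inner anodyne, and hence a categorical equivalence and a weak homotopy equivalence.
\item The map $\NRS\cA\vee\NRS\cA'\to\NRS(\cA\vee\cA')$ is a complicial inner anodyne extension, and hence an $(\infty,n)$-weak equivalence.
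\end{enumerate}
\end{thm}

\section{Nerve vs wedge - The proof}\label{sec:WedgeProof}

The homotopy pushes the $\cA$-component of a simplex to its first vertex over $1$, and leaves the $\cA'$-component alone.

\begin{proof}[Proof of Theorem~\ref{WedgeThm}]
By Remark~\ref{Formal}, it is enough to apply Theorem~\ref{Criterion} to $X=\NRS\cA\vee\NRS\cA'$ and $Y=\NRS(\cA\vee\cA')$. Let $\pi\colon Y\to\Delta[1]$ send a vertex $(a,a')$ to $0$ exactly when $a'=\bot$. This is a simplicial map because $\bot$ is a sieve object. By Remark~\ref{WedgeMap}, both fibres lie in $X$. Moreover, a pair $(\rho,\rho')\in Y_{k,l}$ has $\rho(i)=\top$ for $i>k$, and it lies in $X$ exactly when $\rho(i)=\top$ for all $i$.

For $(\rho,\rho')\in Y_{k,l}$ and $t\colon[k]\to[1]$, set
\[H\big((\rho,\rho'),t\big)=(\rho\circ\theta_t,\rho'),\qquad\theta_t(i)=\begin{cases}k+1&\text{if }i\leq k\text{ and }t(i)=1,\\i&\text{otherwise.}\end{cases}\]
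The map $\theta_t\colon[k+1+l]\to[k+1+l]$ is monotone. It only moves vertices $i\leq k$, at which $\rho'(i)=\bot$, so the new pair belongs to $Y$ and to the same slice. For any $\alpha\colon[k']\to[k]$ and any surjection $\beta\colon[l]\to[l']$ we have $\beta(0)=0$, and so
\[\theta_t\circ(\alpha\star\beta)=(\alpha\star\beta)\circ\theta_{t\alpha}.\]
Therefore $H$ is simplicial, and it preserves the property of being degenerate in $Y_{k,\bullet}$. If all vertices of $\rho$ are $\top$, the same is true of $\rho\circ\theta_t$, so (H2) holds. For $t=0$ the map $\theta_t$ is the identity, and for $t=1$ all of its values exceed $k$, so (H1) holds.

For (H3), note that $\theta_{t_r}$ sends both $r$ and $r+1$ to $k+2$. Hence
\[w:=h_r(\rho,\rho')=(s_r\sigma,s_{r-1}\rho')\]
for some simplex $\sigma$ of $N\cA$.
\begin{itemize}[leftmargin=*]
\item For (F1), a face of $w$ containing $r-1,r,r+1$ is degenerate in each component, and so it is marked.
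\item For (F2), the simplicial identities give
\begin{align*}
d_{r-1}w&=(s_{r-1}d_{r-1}\sigma,\rho'),\\
d_rw&=(\sigma,\rho'),\\
d_{r+1}w&=(\sigma,s_{r-1}d_r\rho').
\end{align*}
If $d_rw$ is marked, then $\sigma$ and $\rho'$ are marked, and so the other two faces are marked as well.\qedhere
\end{itemize}
\end{proof}

\end{document}
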